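\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\EA}{\mathrm{I}\Delta_0+\exp}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\BS}[1]{\mathrm{B}\Sigma_{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\qcr}[1]{\ulcorner #1\urcorner}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Solidity and implicit definability\\ in fragments of Peano Arithmetic}
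\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gruza, Ko\l{}odziejczyk and \L{}e\l{}yk answered a question of Enayat by constructing, for every $n$, an r.e.\ solid subtheory of $\PA$ that proves $\IS{n}+\exp$ and does not prove $\BS{n+1}$.

We give a simpler proof, based on a model whose diagram is implicitly but not explicitly definable in $\N$. It needs no flexible formulas, axiomatic truth theories or arithmetized completeness. The same argument gives both of their strengthenings at once: the theory can be chosen so that it does not interpret $\PA$, and so that no set of true sentences of bounded complexity extends it to a theory proving $\PA$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof that Peano Arithmetic ($\PA$) has arbitrarily strong proper subtheories that are solid.

Solidity is a form of categoricity available to first-order theories. Suppose that $\MM$ interprets $\NN$, that $\NN$ interprets a copy of $\MM$, and that $\MM$ can define an isomorphism with this copy. A theory is solid if any two of its models related in this way are definably isomorphic. Enayat \cite{enayat} introduced the notion and, building on work of Visser \cite{visser}, showed that $\PA$ is solid. He asked whether any proper subtheory is. The usual fragments are not \cite{el}, but Gruza, Ko\l{}odziejczyk and \L{}e\l{}yk \cite[Theorem 4.1]{gkl} found examples above each $\IS{n}$.

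Their theory is a disjunction of $\PA$ and a theory describing a pointwise definable model that codes $\Th(\N)$. They code $\Th(\N)$ by a flexible formula, build a Henkin model inside $(\N,\Th(\N))$, and set up a bi-interpretation between $(\N,\Th(\N))$ and a submodel of the Henkin model. Solidity is then proved in four cases, three of which transport the given interpretations to models of the truth theory $\mathrm{CT}[\PA]$.

We keep their plan of forming such a disjunction, and of taking facts about one intended model as axioms. The simplification comes from working with the \emph{diagram} of that model, which the model itself defines as a subset of its shortest cut. There are three steps.
\begin{enumerate}[(a)]
\item Two models as in the definition of solidity, if they have shortest cuts, have the same shortest cut and define the same subsets of it.
\item By Rosser's theorem, the diagram can be given any nonzero arithmetical degree. In particular, it can be implicitly but not explicitly definable in $\N$.
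\item Both properties of the diagram can be imposed by axiom schemes. In view of (a), ``not explicitly'' separates the resulting models from those of $\PA$, and ``implicitly'' forces the two models to have the same diagram.
\end{enumerate}
Thus the only property of $\Th(\N)$ that matters is that it is implicitly definable and not arithmetical. We never reason about truth predicates in nonstandard models, and we never transport an interpretation.

The individual tools have a history. Step (a) is the formalized Dedekind argument of \cite{pudlak,visser,enayat}, which is applied to shortest cuts in \cite[Lemma 3.9]{gkl}. Coding a set into successive choices between independent sentences is a standard device in the study of degrees of theories; cf.\ \cite{js}. Pointwise definable models are due to Paris and Kirby \cite{pk} and Lessan \cite{lessan}. Enayat and \L{}e\l{}yk \cite{el} used them, with the definition of the standard cut given below, to refute solidity. Glazer and Meadows \cite{gm} use definable enumerations of the universe for a similar purpose in set theory. No result of \cite{gkl} is assumed here, nor is the solidity of $\PA$.

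Section \ref{sec:prelim} lists the textbook facts we need, and Section \ref{sec:ground} proves two lemmas. The main theorem is proved in Section \ref{sec:basic} and strengthened in Section \ref{sec:refine}. Section \ref{sec:concl} notes a limitation of the method.

\section{Preliminaries}\label{sec:prelim}

Theories are in the language $\{0,1,+,\cdot,<\}$. ``Definable'' allows parameters unless we say otherwise. Tuples of fixed length are coded by Cantor pairing. Conjunctions and existential quantifications of $\Sigma_{n+1}$ formulas are tacitly put into $\Sigma_{n+1}$ form.

\paragraph{Interpretations and solidity.}
We write $\MM\rhd\NN$ if $\NN$ is the quotient of an $\MM$-definable structure by an $\MM$-definable congruence. A relation involving elements of $\NN$ is $\MM$-definable if the corresponding relation on representatives is. Everything $\NN$-definable is then $\MM$-definable.

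A \emph{retraction} consists of structures $\MM\rhd\NN\rhd\MM'$ and an $\MM$-definable isomorphism $j\colon\MM\to\MM'$. A theory $T$ is \emph{solid} if for every retraction with $\MM,\NN\vDash T$ there is an $\MM$-definable isomorphism $\MM\to\NN$.

\paragraph{Cuts.}
A \emph{cut} is a nonempty initial segment closed under successor, possibly the whole model. If $\MM\vDash\EA$ has a shortest definable cut, we denote it by $I^\MM$. Induction on $I^\MM$ is valid for every $\MM$-definable set $Y$: under the hypotheses of induction, $\{x\in I^\MM:[0,x]\subseteq Y\}$ is a definable cut, so it equals $I^\MM$. By induction, $I^\MM$ is closed under $+$ and $\cdot$, and we regard it as a structure. If $\MM\vDash\PA$, then $I^\MM=\MM$.

\paragraph{Implicit definability.}
For $A,B\subseteq\N$, write $A\le_a B$ if $A$ is definable in $(\N,B)$, and $A\equiv_a B$ if also $B\le_a A$. A sentence $\tau(X)$ with an extra unary predicate $X$ \emph{implicitly defines} $A$ if $A$ is the only subset of $\N$ with $(\N,A)\vDash\tau$. The set $\Th(\N)$ is implicitly defined by Tarski's truth clauses, and by Tarski's theorem it is not arithmetical; see \cite[Chapters 14--15]{rogers}.

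Implicit definability is preserved by $\equiv_a$. Indeed, suppose that $\tau$ implicitly defines $A$, and that $A=\Phi(B)$ and $B=\Psi(A)$ for operators $\Phi,\Psi$ given by arithmetical formulas. Then $B$ is implicitly defined by
\begin{equation}\label{eq:implicit}
\tau(\Phi(X))\ \wedge\ X=\Psi(\Phi(X)).
\end{equation}

\paragraph{Fragments of arithmetic.}
For each $n$ there is a $\Sigma_{n+1}$ formula $\Sat_{n+1}(e,y)$, computable from $n$, such that $\EA\vdash\forall y\,(\Sat_{n+1}(\qcr{\varphi},y)\leftrightarrow\varphi(y))$ for every $\Sigma_{n+1}$ formula $\varphi(y)$. Rosser's theorem says that every consistent r.e.\ extension of $\EA$ leaves some $\Sigma_1$ sentence undecided. Both facts are in \cite{hp}, as is the next one.

\begin{theorem}[{\cite{pk}; \cite[Chapter IV.1(d)]{hp}}]\label{thm:pk}
Let $\HH\vDash\IS{n+1}$, and let $\KK$ consist of the elements definable in $\HH$ by parameter-free $\Sigma_{n+1}$ formulas. Then $\KK$ is a $\Sigma_{n+1}$-elementary substructure of $\HH$ and satisfies $\IS{n}+\exp$. If $\KK$ is nonstandard, then $\KK\nvDash\BS{n+1}$.
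\end{theorem}

\section{Groundwork}\label{sec:ground}

\subsection{What a retraction preserves}

\begin{lemma}\label{lem:retract}
Let $\MM\rhd\NN\rhd\MM'$ and $j$ form a retraction, where $\MM$ and $\NN$ are models of $\EA$ with shortest definable cuts. There is an $\MM$-definable isomorphism $h\colon I^\MM\to I^\NN$ such that a set $X\subseteq I^\MM$ is $\MM$-definable if and only if $h[X]$ is $\NN$-definable.
\end{lemma}

\begin{proof}
Write $[u]$ for the element of $\NN$ represented by $u\in\MM$. Let $h(x)=y$ mean that $\MM$ codes a sequence $s_0,\dots,s_x$ of representatives such that
\begin{equation}\label{eq:count}
[s_0]=0,\qquad [s_{i+1}]=[s_i]+1\ \text{ for all } i<x,\qquad [s_x]=y.
\end{equation}
In $\EA$, any sequence can be extended by any element. So induction on $I^\MM$ shows that $h$ is total and single-valued on $I^\MM$, with $h(0)=0$ and $h(x+1)=h(x)+1$. Further inductions show that its values lie in the $\MM$-definable set $I^\NN$, and that it preserves $+$ and $\cdot$. It therefore preserves $<$, and is an embedding $I^\MM\to I^\NN$.

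The same construction in $\NN$ gives an $\NN$-definable embedding $g$ of $I^\NN$ into $I^{\MM'}=j[I^\MM]$. Both $g\circ h$ and $j$ are $\MM$-definable and preserve zero and successor, so they agree on $I^\MM$ by induction. Given $y\in I^\NN$, we thus have $g(y)=j(x)=g(h(x))$ for some $x\in I^\MM$, and so $y=h(x)$. Hence $h$ is onto.

If $X$ is $\MM$-definable, then $j[X]$ is $\MM'$-definable, so $h[X]=g^{-1}[j[X]]$ is $\NN$-definable. The converse holds because $h$ and all $\NN$-definable sets are $\MM$-definable.
\end{proof}

\subsection{Coding by independent sentences}

Call a theory $S$ \emph{$n$-branching} if it is consistent, its set of axioms is arithmetical, and no consistent finite extension of $S$ decides all $\Sigma_{n+1}$ sentences. By Rosser's theorem, $\PA$ is $n$-branching for every $n$.

\begin{lemma}\label{lem:code}
If $S$ is $n$-branching and $A\subseteq\N$, then $S$ has a model $\HH$ whose $\Sigma_{n+1}$ theory $P$ satisfies $P\equiv_a A$.
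\end{lemma}

\begin{proof}
For a finite set $F$ of sentences consistent with $S$, let $\rho(F)$ be the $\Sigma_{n+1}$ sentence of least code that is independent of $S\cup F$. The function $\rho$ is arithmetical. Put $F_0=\emptyset$, and obtain $F_{i+1}$ from $F_i$ by adding $\rho(F_i)$ if $i\in A$, and $\neg\rho(F_i)$ otherwise. Let $\HH\vDash S\cup\bigcup_iF_i$.

The sentences $\rho(F_i)$ are distinct, so their codes are unbounded, and every $\Sigma_{n+1}$ sentence is decided by some $S\cup F_i$. Thus $P$ consists of the $\Sigma_{n+1}$ consequences of $S\cup\bigcup_iF_i$, which gives $P\le_a A$. Conversely, $i\in A$ if and only if $\rho(F_i)\in P$. So the recursion can be run using $P$ in place of $A$, and $A\le_a P$.
\end{proof}

\section{Solid subtheories: the basic construction}\label{sec:basic}

\begin{theorem}[{\cite[Theorem 4.1]{gkl}}]\label{thm:main}
Let $n\in\N$. Then $\PA$ has a solid r.e.\ subtheory $T_n$ such that $T_n\vdash\IS{n}+\exp$ and $T_n\nvdash\BS{n+1}$.
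\end{theorem}

\paragraph{Construction of $T_n$.}
Let $R_0,R_1,R_2$ be the formulas $x=y$, $x+y=z$, $x\cdot y=z$, all regarded as ternary. In any model of $\EA$, we define the following objects without parameters.
\begin{itemize}
\item The partial function $\nu$ sends $e$ to the $y$ satisfying $\Sat_{n+1}(e,y)$, provided that there is exactly one such $y$.
\item The set $C$ consists of those $x$ for which some element is not of the form $\nu(e)$ with $e<x$.
\item The \emph{diagram} $D$ consists of the tuples $\tuple{r,a,b,c}$ such that $r\le2$, the elements $a,b,c$ lie in $C\cap\operatorname{dom}\nu$, and $R_r(\nu(a),\nu(b),\nu(c))$ holds.
\end{itemize}
A superscript indicates the model in which these definitions are read.

\begin{lemma}\label{lem:model}
Let $S\supseteq\IS{n+1}$ be $n$-branching, and let $A\subseteq\N$ be non-arithmetical. Some model of $S$ has a $\Sigma_{n+1}$-elementary substructure $\KK$ that satisfies $\IS{n}+\exp$ but not $\BS{n+1}$, and for which
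\[\nu^\KK[\N]=\KK,\qquad C^\KK=\N,\qquad D^\KK\equiv_a A.\]
\end{lemma}

\begin{proof}
Take $\HH$ and $P$ from Lemma \ref{lem:code}, and $\KK$ from Theorem \ref{thm:pk}. The $\Sigma_{n+1}$ theory of $\KK$ is $P$, which is not arithmetical. So $\KK$ is nonstandard and fails $\BS{n+1}$. A parameter-free $\Sigma_{n+1}$ definition of an element in $\HH$ also defines it in $\KK$, so $\nu^\KK[\N]=\KK$. As $\KK$ is infinite, it follows that $C^\KK=\N$.

It remains to show that $D^\KK\equiv_a P$. For $a\in\N$, the statements that $\Sat_{n+1}(a,y)$ has at least one solution, and that it has at least two, are $\Sigma_{n+1}$ sentences. So $P$ tells us whether $\nu(a)$ is defined. If $\nu(a),\nu(b),\nu(c)$ are defined, then $\tuple{r,a,b,c}\in D^\KK$ is expressed by the $\Sigma_{n+1}$ sentence
\[\exists x,y,z\,\bigl(\Sat_{n+1}(a,x)\wedge\Sat_{n+1}(b,y)\wedge\Sat_{n+1}(c,z)\wedge R_r(x,y,z)\bigr).\]
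Conversely, a $\Sigma_{n+1}$ sentence $\sigma$ is in $P$ if and only if $\tuple{0,e,e,e}\in D^\KK$ for $e=\qcr{\sigma\wedge y=0}$.
\end{proof}

Apply the lemma with $S=\PA$ and $A=\Th(\N)$. Then $D^\KK$ is not arithmetical, and by \eqref{eq:implicit} it has an implicit definition $\theta(X)$. Let $U$ be the following theory:
\begin{enumerate}[label=(U\arabic*),leftmargin=3.5em]
\item $\IS{n}+\exp$;
\item $C$ is the shortest definable cut, and every element is $\nu(e)$ for some $e\in C$;
\item $(C,D)\vDash\theta$, and $D$ is the only definable $X\subseteq C$ with $(C,X)\vDash\theta$;
\item $D$ is not definable in the structure $C$.
\end{enumerate}
Satisfaction in $C$ is expressed by relativizing quantifiers. Each reference to definability stands for a scheme, with one instance for each formula and with parameters universally quantified. For example, the instances of (U4) are
\[\forall\bar p\in C\ \neg\,\forall x\in C\,\bigl(x\in D\leftrightarrow\varphi^C(x,\bar p)\bigr).\]
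Thus $U$ is r.e. Moreover $\KK\vDash U$: Lemma \ref{lem:model} gives (U1) and (U2), the choice of $\theta$ gives (U3), and (U4) holds because $D^\KK$ is not arithmetical.

Let $T_n$ be the set of sentences provable both in $\PA$ and in $U$.

\paragraph{Verification.}
The theory $T_n$ is an r.e.\ subtheory of $\PA$ containing $\IS{n}+\exp$. It holds in $\KK$, so it does not prove $\BS{n+1}$. Only solidity remains to be checked.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $T_n$ contains $\varphi\vee\psi$ for all $\varphi\in\PA$ and $\psi\in U$, every $\MM\vDash T_n$ satisfies $\PA$ or $U$. In the first case $I^\MM=\MM$, and in the second $I^\MM=C^\MM$. By (U4),
\begin{equation}\label{eq:test}
\MM\vDash\PA\iff\text{every $\MM$-definable subset of $I^\MM$ is definable in $I^\MM$.}
\end{equation}

Consider a retraction with $\MM,\NN\vDash T_n$, and take $h\colon I^\MM\to I^\NN$ from Lemma \ref{lem:retract}. By that lemma, the right-hand side of \eqref{eq:test} holds for both of $\MM,\NN$ or for neither. If it holds for both, then they are models of $\PA$, and $h$ is the required isomorphism.

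Otherwise both are models of $U$. The set $h^{-1}[D^\NN]$ is $\MM$-definable and satisfies $\theta$ in $C^\MM$, so by (U3) it equals $D^\MM$. Since $h$ preserves codes of tuples, this says that
\[\nu^\MM(e)\longmapsto\nu^\NN(h(e))\qquad(e\in C^\MM\cap\operatorname{dom}\nu^\MM)\]
is a well-defined bijection from $\nu^\MM[C^\MM]$ to $\nu^\NN[C^\NN]$ preserving $+$ and $\cdot$. By (U2), these sets are the universes of $\MM$ and $\NN$. As $0$, $1$ and $<$ are definable from $+$ and $\cdot$, we have an $\MM$-definable isomorphism $\MM\to\NN$.
\end{proof}

\begin{remark}
The isomorphism uses only the parameters of the interpretation of $\NN$ in $\MM$. So $T_n$ is also solid in the stricter sense of \cite{el}, which forbids additional parameters.
\end{remark}

\section{Solid subtheories: refinements}\label{sec:refine}

Varying $S$ and $A$ in Lemma \ref{lem:model} yields the two strengthenings proved in \cite[Sections 5.3 and 5.4]{gkl}. As in that paper, we use one model for each level of induction, with iterated truth to tell the levels apart. The argument for (a) below is also theirs. What we avoid is the formalization of the construction in truth theories, and the study of how retractions behave under bi-interpretations. One more axiom scheme replaces both.

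We use two further facts from \cite{hp}: each $\IS{k+1}$ is finitely axiomatizable, effectively in $k$, and $\PA\vdash\Con(\IS{k+1})$.

\begin{theorem}\label{thm:refined}
Let $n\in\N$. Then $\PA$ has a solid r.e.\ subtheory $T_n^*$ that proves $\IS{n}+\exp$, does not prove $\BS{n+1}$, and has the following properties:
\begin{enumerate}[(a)]
\item $T_n^*$ does not interpret $\PA$;
\item $T_n^*+\Th_{\Pi_m}(\N)\nvdash\PA$ for every $m$.
\end{enumerate}
\end{theorem}

\paragraph{Construction of $T_n^*$.}
Put $A_0=\Th(\N)$ and $A_{k+1}=\Th(\N,A_k)$. By Tarski's theorem, no $A_k$ is arithmetical, and $A_\ell\not\le_a A_k$ for $\ell>k$. An implicit definition $\tau_k$ of $A_k$ can be computed from $k$. Namely, $\tau_{k+1}(X)$ says that the set $Y$ read off from the atomic sentences in $X$ satisfies $\tau_k$, and that $X$ is a set of sentences obeying the truth clauses for $(\N,Y)$. Let
\[S_k=\begin{cases}\IS{k+1}+\neg\Con(\IS{k+1})&\text{for odd }k,\\ \IS{k+1}+\Th_{\Pi_k}(\N)&\text{for even }k.\end{cases}\]

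\begin{lemma}
Each $S_k$ is $k$-branching.
\end{lemma}

\begin{proof}
For odd $k$, apply G\"odel's second incompleteness theorem and Rosser's theorem. For even $k$, we use the familiar relativization of Rosser's argument. Take disjoint $\Sigma_{k+1}$ sets $B_0,B_1$ that no $0^{(k)}$-computable set separates. Let $\exists y\,\beta_i(x,y)$ define $B_i$, with $\beta_i\in\Pi_k$. The formula
\[\gamma(x):=\exists y\,\bigl(\beta_0(x,y)\wedge\forall z\le y\,\neg\beta_1(x,z)\bigr)\]
is $\Sigma_{k+1}$ over $\IS{k+1}$. Since $S_k$ proves all true $\Sigma_{k+1}$ sentences, it proves $\gamma(m)$ for $m\in B_0$ and refutes it for $m\in B_1$. A consistent finite extension of $S_k$ is r.e.\ in $0^{(k)}$. If it decided every $\gamma(m)$, it would give a $0^{(k)}$-computable separating set.
\end{proof}

For each $k\ge n$, apply Lemma \ref{lem:model} to $k,S_k,A_k$, obtaining a model $\KK_k$ with diagram $D_k\equiv_a A_k$. An arithmetical definition of $S_k$ can be computed from $k$. Hence so can the definitions of $D_k$ from $A_k$ and of $A_k$ from $D_k$ given in the proofs of Lemmas \ref{lem:code} and \ref{lem:model}. By \eqref{eq:implicit}, we can compute from $k$ an implicit definition $\theta_k$ of $D_k$.

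Let $U_k$ consist of (U1)--(U4), with $k$ and $\theta_k$ in place of $n$ and $\theta$ throughout, together with the scheme
\begin{enumerate}[label=(U\arabic*),start=5,leftmargin=3.5em]
\item for each $\ell>k$, no definable $X\subseteq C$ satisfies $(C,X)\vDash\theta_\ell$.
\end{enumerate}

\begin{lemma}\label{lem:uk}
$\KK_k\vDash U_k$.
\end{lemma}

\begin{proof}
Only (U5) is new. Let $X\subseteq\N$ be definable in $\KK_k$. Replacing elements by their standard $\nu$-indices turns a definition of $X$ into a definition of $\{e\in\N:\nu(e)\in X\}$ in $(\N,D_k)$. Since $m=\nu(\qcr{y=m})$ for $m\in\N$, we get $X\le_a D_k\equiv_a A_k$. So for $\ell>k$ the set $X$ differs from $D_\ell$, the only solution of $\theta_\ell$.
\end{proof}

For $k\ge n$, let $\varepsilon_k$ be the sentence $\neg\IS{k+1}\wedge\bigwedge_{n\le i<k}\IS{i+1}$. Define
\[T_n^*=\IS{n}+\exp+\{\varepsilon_k\to\psi: k\ge n,\ \psi\in U_k\}.\]

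\paragraph{Verification.}
The theory $T_n^*$ is r.e., and it is a subtheory of $\PA$ because $\PA$ refutes each $\varepsilon_k$. Each of its models satisfies $\PA$ or some $U_k$. The model $\KK_k$ satisfies $\varepsilon_\ell$ only for $\ell=k$, so $\KK_k\vDash T_n^*$ by Lemma \ref{lem:uk}. In particular, $\KK_n$ shows that $T_n^*\nvdash\BS{n+1}$.

\begin{proof}[Proof of Theorem \ref{thm:refined}]
Solidity is proved as in Theorem \ref{thm:main}, once we know that $k=\ell$ in every retraction with $\MM\vDash U_k$ and $\NN\vDash U_\ell$. By (U3) and Lemma \ref{lem:retract}, each of the two models defines solutions of both $\theta_k$ and $\theta_\ell$ on its shortest cut. So $k=\ell$ by (U5).

For (b), take an even $k\ge\max(m,n)$. By elementarity $\KK_k\vDash\Th_{\Pi_m}(\N)$, whereas $\KK_k\nvDash\PA$.

For (a), suppose that $\mathsf{N}$ interprets $\PA$ in $T_n^*$. Let $\chi$ be the sentence ``if $\mathsf{N}$ defines a model of $\IS{1}$, then \eqref{eq:count} defines an embedding $h$ of the universe onto an initial segment of that model''. Then $\PA\vdash\chi$, by the inductions at the start of the proof of Lemma \ref{lem:retract} and one more showing that everything below $h(x)$ is a value of $h$. So $\IS{k}\vdash\chi$ for some odd $k\ge n$. It follows that $\KK_k$ is isomorphic to an initial segment of a model of $\PA$. By elementarity, $\KK_k$ satisfies the $\Sigma_1$ sentence $\neg\Con(\IS{k+1})$, and hence so does that model. This contradicts $\PA\vdash\Con(\IS{k+1})$.
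\end{proof}

\section{Conclusion and an open problem}\label{sec:concl}

The main theorem of \cite{gkl} and its two strengthenings follow from a single invariant of retractions: the shortest cut together with its definable subsets. We have not considered the other results of that paper, which separate solidity from related notions or concern stronger systems.

A shortest definable cut is always a model of $\PA$. So the method, like the original one, does not address the following problem.

\begin{question}[{\cite[Question 1]{gkl}}]
If $T$ is solid and lies between $\EA$ and $\PA$, must every model of $T$ interpret a model of $\PA$?
\end{question}

\end{document}
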